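\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\nphi}{\mathfrak{n}_{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\cdot\,}

\title[Weight independence of the Haagerup property]{Weight independence of the Haagerup property without modular theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
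We give a short proof of the theorem of Caspers and Skalski that the Haagerup property of a von Neumann algebra with separable predual is the same for all normal, semi-finite, faithful weights. The proof rests on a minimax argument. It uses no modular theory, Radon--Nikodym derivatives or crossed products, and it does not pass through the tracial case. It also produces contractive approximating maps and a weight-free form of the property, from which the known results on crossed products follow quickly.
\end{abstract}

\maketitle

\section{Introduction}

The Haagerup property goes back to \cite{HaaFree}, where the constant function $1$ on a free group was approximated by positive definite functions vanishing at infinity. Choda \cite{Cho} translated it into a property of a von Neumann algebra with a tracial state, and Jolissaint \cite{Jol} showed that the choice of the trace plays no role. Since Haar states of quantum groups need not be tracial (see \cite{DFSW}), a notion for arbitrary von Neumann algebras became necessary. Okayasu and Tomatsu \cite{OkaTom} formulated one in terms of standard forms. Caspers and Skalski \cite{CasSka} gave the following one, which is equivalent to it \cite{COST}. We write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ and $\nphi=\{x : \|x\|_\varphi<\infty\}$, and $L^2(\cM,\varphi)$ for the associated Hilbert space.

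\begin{dfn}\label{Dfn=HP}
Let $\varphi$ be a normal, semi-finite, faithful weight on a von Neumann algebra $\cM$ with separable predual. We say that $(\cM,\varphi)$ has the Haagerup property if there are normal, completely positive maps $\Phi_k:\cM\to\cM$, $k\in\mathbb{N}$, with $\varphi\circ\Phi_k\leq\varphi$, whose restrictions to $\nphi$ extend to compact operators on $L^2(\cM,\varphi)$ tending strongly to $1$.
\end{dfn}

No bound on the norms $\|\Phi_k\|$ is assumed. The purpose of this article is to give an elementary proof of the main theorem of \cite{CasSka}.

\begin{thm}[Caspers--Skalski]\label{Thm=Main}
Let $\cM$ be a von Neumann algebra with separable predual. If $(\cM,\varphi)$ has the Haagerup property for one normal, semi-finite, faithful weight $\varphi$, then it has it for all such weights.
\end{thm}

We do not compare two weights with each other. Instead we show that the property is equivalent to a condition in which no weight is fixed.

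\begin{thm}\label{Thm=Char}
For $(\cM,\varphi)$ as in Definition \ref{Dfn=HP} the following are equivalent.
\begin{enumerate}
\item\label{Item=HP} $(\cM,\varphi)$ has the Haagerup property.
\item\label{Item=Free} The identity of $\cM$ is the pointwise $\sigma$-weak limit of a net of normal, completely positive contractions $\Psi_i$, each of which induces a compact operator $L^2(\cM,\mu_i)\to L^2(\cM,\beta_i)$ for some $\mu_i,\beta_i\in\cM_*^+$ with $\beta_i$ faithful.
\item\label{Item=Contr} $(\cM,\varphi)$ has the Haagerup property with contractive maps $\Phi_k$.
\end{enumerate}
\end{thm}

The proof runs as follows. Since the functionals in \eqref{Item=Free} may vary with the map, a map $\Phi$ can be replaced by $b\Phi(\dt)b$ for any invertible $b\geq0$ without losing compactness. The choice $b=2(1+\Phi(1))^{-1}$ makes it contractive, and this leads to \eqref{Item=HP}$\Rightarrow$\eqref{Item=Free}. For \eqref{Item=Free}$\Rightarrow$\eqref{Item=Contr} we must produce inequalities between weights. On a \emph{single} positive element such an inequality can be arranged by cutting with a spectral projection, and the minimax lemma then arranges it on all positive elements at once. Besides the rudiments of von Neumann algebras, the only results we import are the Kadison--Schwarz inequality and the fact that a normal weight is a supremum of normal functionals.

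Condition \eqref{Item=Free} also gives short proofs of the two remaining theorems announced in the introduction of \cite{CasSka}.

\begin{thm}[Caspers--Skalski]\label{Thm=Crossed}
Let $\alpha$ be a continuous action of a second countable, locally compact group $G$ on a von Neumann algebra $\cM$ with separable predual. The Haagerup property passes from $\cM\rtimes_\alpha G$ to $\cM$ and, for amenable $G$, from $\cM$ to $\cM\rtimes_\alpha G$.
\end{thm}

\vspace{0.3cm}

Let us compare this with the earlier proofs of Theorem \ref{Thm=Main}. In \cite{CasSka} the semi-finite case is settled with Radon--Nikodym derivatives, and the general case is reduced to it by Takesaki duality. The shortest proof known to us is that of Okayasu and Tomatsu \cite[Section 2]{OkaTomII}. It replaces duality by Connes' theorem that any weight arises from any other by amplification, reduction, an automorphism and a perturbation by an operator affiliated with the centralizer. For the last operation it appeals to \cite[Lemma 4.1 and Proposition 4.2]{CasSka}. A perturbation does not preserve the norms of the approximating maps, whereas the quoted lemma requires contractive maps. In \cite{CasSka} these are supplied by \cite[Lemma 3.3]{CasSkaII}, whose proof combines Jolissaint's theorem, smoothing along the modular group and holomorphic functional calculus. The bimodule approach of \cite{OOT} goes through the continuous core and the tracial case. None of these tools is needed below, and contractivity comes from the single identity \eqref{Eqn=Identity}.

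Several ingredients of our argument have precedents. The order of operations (normalize the map, take convex combinations, cut down the variable) is the one used for traces by Bannon and Fang \cite{BF}, who build on Popa \cite{Popa} and on Day's trick. For finite weights, our Lemma \ref{Lem=Domination} can be deduced from Sakai's Radon--Nikodym theorem \cite{Sak}. For matrices it is a form of the Datta--Renner lemma \cite{DR}, \cite{RLD}; see \cite{LQZ} for a semi-finite version. The idea of obtaining a domination from the minimax theorem and a projection commuting with the test element comes from the proofs of the quantum substate theorem \cite{JRS}, \cite{JN}. What we add is the criterion \eqref{Item=Free}, together with the observation that the minimax method applies directly to infinite weights and can then replace modular theory altogether.

\vspace{0.3cm}

\noindent{\bf Contents.} Section \ref{Sect=Prelim} collects standard facts, with proofs. Section \ref{Sect=Compact} introduces the maps appearing in condition \eqref{Item=Free} and proves the domination lemma. Theorems \ref{Thm=Main} and \ref{Thm=Char} are proved in Section \ref{Sect=Main}. Section \ref{Sect=Crossed}, which is not needed for them, contains the proof of Theorem \ref{Thm=Crossed}.

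\section{Preliminaries}\label{Sect=Prelim}

\noindent{\bf Convention:} Von Neumann algebras have separable preduals and weights are normal. Finite weights are identified with elements of $\cM_*^+$. Limits, closures and neighbourhoods of bounded maps between von Neumann algebras refer to the topology of pointwise $\sigma$-weak convergence.

\vspace{0.3cm}

We put $P=\{x\in\cM : 0\leq x\leq1\}$; this set is convex and $\sigma$-weakly compact. By Haagerup's theorem \cite[Theorem VII.1.11]{TakII}, a normal weight satisfies
\[
\varphi(x)=\sup\{\omega(x) : \omega\in\cM_*^+,\ \omega\leq\varphi\},\qquad x\in\cM^+.
\]
For $\omega\in\cM_*^+$ we have $\|x\|_\omega=\sup\{|\omega(y^*x)| : \|y\|_\omega\leq1\}$. Hence both $\varphi$ on $\cM^+$ and $\|\cdot\|_\varphi$ on $\cM$ are $\sigma$-weakly lower semi-continuous.

\begin{lem}\label{Lem=Weights}
Let $\varphi$ be a semi-finite, faithful weight on $\cM$.
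\begin{enumerate}
\item\label{Item=Exist} There are a faithful $\beta\in\cM_*^+$ with $\beta\leq\varphi$ and an injective $w\in\cM^+$ with $\varphi(w)<\infty$. For any such $w$ the projections $e_n=\chi_{[1/n,\infty)}(w)$ increase to $1$ and satisfy $\varphi(e_n)<\infty$.
\item\label{Item=Null} A bounded net in $\cM^+$ with $\varphi(x_i)\to0$ tends to $0$ $\sigma$-strongly. So does a bounded net in $\cM$ with $\|x_i\|_\varphi\to0$.
\item\label{Item=Norm} If $x_i\to x$ $\sigma$-weakly and $\limsup\|x_i\|_\varphi\leq\|x\|_\varphi<\infty$, then $\|x_i-x\|_\varphi\to0$.
\item\label{Item=Sep} $L^2(\cM,\varphi)$ is separable.
\end{enumerate}
\end{lem}
\begin{proof}
Recall that bounded subsets of $\cM$ are $\sigma$-weakly metrizable and separable.

\eqref{Item=Exist} Let $(\omega_n)$ be norm dense in $\{\omega\in\cM_*^+:\omega\leq\varphi\}$ and let $(a_n)$ be $\sigma$-weakly dense in $\{a\in\nphi:\|a\|\leq1\}$. Take $\beta=\sum t_n\omega_n$ and $w=\sum t_na_n^*a_n$ with $t_n>0$ small enough. Note that $e_n\leq nw$.

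\eqref{Item=Null} By lower semi-continuity and faithfulness, $0$ is the only $\sigma$-weak cluster point of the positive net. Now use $x_i^2\leq\|x_i\|x_i$. For the second claim consider $x_i^*x_i$.

\eqref{Item=Norm} We have $\|x_i-x\|_\varphi^2=2\|x_i\|_\varphi^2+2\|x\|_\varphi^2-\|x_i+x\|_\varphi^2$ and $\liminf\|x_i+x\|_\varphi\geq2\|x\|_\varphi$.

\eqref{Item=Sep} For rational $r,s>0$ choose a countable $\sigma$-weakly dense subset of $\{x:\|x\|\leq r,\ \|x\|_\varphi\leq s\}$. By \eqref{Item=Norm} the union of these sets is $\|\cdot\|_\varphi$-dense in $\nphi$.
\end{proof}

We use Ky Fan's minimax lemma \cite{Fan} in the following form. The usual proof is included because the value $+\infty$ is allowed.

\begin{lem}\label{Lem=Minimax}
Let $\cF$ be a convex set of convex, $\sigma$-weakly lower semi-continuous functions $P\to(-\infty,+\infty]$. Then either some $f\in\cF$ is strictly positive on all of $P$, or there is a point of $P$ at which every $f\in\cF$ is $\leq0$.
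\end{lem}
\begin{proof}
Suppose that neither holds. By compactness there are $f_1,\dots,f_n\in\cF$ which are nowhere simultaneously $\leq0$. The set
\[
A=\{t\in\mathbb{R}^n : \text{there is } x\in P \text{ with } f_j(x)\leq t_j \text{ for all } j\}
\]
is closed and convex, and $0\notin A$. It is non-empty, because the average of the $f_j$ is $\leq0$ somewhere. Choose $\lambda\in\mathbb{R}^n$ with $\inf_{t\in A}\langle\lambda,t\rangle>0$. As $A+\mathbb{R}_+^n\subseteq A$, all $\lambda_j$ are non-negative. As the coordinates are bounded below on $A$, we may perturb and rescale $\lambda$ so that all $\lambda_j>0$ and $\sum\lambda_j=1$. Then $\sum\lambda_jf_j\in\cF$ is strictly positive, a contradiction.
\end{proof}

\section{Compact maps and domination of weights}\label{Sect=Compact}

In this section we separate the two roles played by the weight in Definition \ref{Dfn=HP}: it measures both the argument of a map and its value.

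\begin{dfn}
Let $\mu,\nu$ be weights on $\cM$. A linear map $\Phi:\cM\to\cM$ is $(\mu,\nu)$-compact if it maps $\{x:\|x\|_\mu\leq1\}$ onto a totally bounded subset of $(\mathfrak{n}_\nu,\|\cdot\|_\nu)$, that is, if it induces a compact operator $L^2(\cM,\mu)\to L^2(\cM,\nu)$.

We let $\cK_\nu$ be the set of normal, completely positive contractions $\Phi:\cM\to\cM$ with $\nu(\Phi(1))<\infty$ which are $(\mu,\nu)$-compact for some $\mu\in\cM_*^+$. We let $\cK$ be the union of the sets $\cK_\beta$ over all faithful $\beta\in\cM_*^+$.
\end{dfn}

Condition \eqref{Item=Free} of Theorem \ref{Thm=Char} thus reads $\id\in\overline{\cK}$. Each $\cK_\nu$ is convex, since two functionals $\mu_1,\mu_2$ can both be replaced by $\mu_1+\mu_2$.

\begin{lem}\label{Lem=Ideal}
Let $\Phi:\cN\to\cN$ be $(\mu,\nu)$-compact. Let $A:\cM\to\cN$ and $B:\cN\to\cM$ be completely positive, and let $\mu',\nu'$ be weights on $\cM$ with $\mu\circ A\leq C\mu'$ and $\nu'\circ B\leq C\nu$ for some $C>0$. Then $B\circ\Phi\circ A$ is $(\mu',\nu')$-compact.
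\end{lem}
\begin{proof}
The Kadison--Schwarz inequality $A(x)^*A(x)\leq\|A\|A(x^*x)$ gives $\|A(x)\|_\mu^2\leq C\|A\|\|x\|_{\mu'}^2$, and similarly for $B$.
\end{proof}

The next lemma is our main tool. It turns an approximate domination into an exact one.

\begin{lem}\label{Lem=Domination}
Let $\varphi$ be a weight on $\cM$, let $\rho\in\cM_*^+$ and $\eps\geq0$. Suppose that $\rho(x)\leq\varphi(x)+\eps$ for all $x\in P$. Then there is $h\in P$ such that
\[
\rho(h\dt h)\leq\varphi\qquad\text{and}\qquad\rho(1-h)\leq\eps.
\]
\end{lem}
\begin{proof}
For $x\in\cM^+$ with $\varphi(x)<\infty$ put
\[
f_x(h)=\rho(hxh)+\rho(1-h)-\varphi(x)-\eps,\qquad h\in P.
\]
Since $\rho(hxh)=\|x^{1/2}h\|_\rho^2$, the function $f_x$ is convex and lower semi-continuous. It depends affinely on $x$, so these functions form a convex set. For $p=\chi_{[0,1]}(x)$ the element $pxp+1-p=\min(x,1)$ lies in $P$ and is dominated by $x$. The hypothesis therefore gives $f_x(p)\leq0$.

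By Lemma \ref{Lem=Minimax} there is one $h\in P$ with $f_x(h)\leq0$ for all $x$. Taking $x=0$ we get $\rho(1-h)\leq\eps$. Replacing $x$ by $tx$ and letting $t\to\infty$ we get $\rho(hxh)\leq\varphi(x)$. This last inequality is trivial when $\varphi(x)=\infty$.
\end{proof}

As a first consequence, the functional measuring the values can be prescribed.

\begin{lem}\label{Lem=Output}
For every $\omega\in\cM_*^+$ we have $\overline{\cK}\subseteq\overline{\cK_\omega}$.
\end{lem}
\begin{proof}
Let $\Phi\in\cK_\beta$ with $\beta\in\cM_*^+$ faithful. Lemma \ref{Lem=Domination}, applied to the weight $\beta$ with $\rho=\beta+\omega/n$ and $\eps=\omega(1)/n$, gives $h_n\in P$ with
\[
\omega(h_n\dt h_n)\leq n\beta,\qquad\beta(1-h_n)\leq\omega(1)/n.
\]
By the first inequality and Lemma \ref{Lem=Ideal}, $h_n\Phi(\dt)h_n\in\cK_\omega$. By the second and Lemma \ref{Lem=Weights}\eqref{Item=Null}, $h_n\to1$ $\sigma$-strongly, so these maps converge to $\Phi$.
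\end{proof}

\section{Independence of the weight}\label{Sect=Main}

Throughout this section $\varphi$ is a semi-finite, faithful weight on $\cM$. We first remove it from the definition of the Haagerup property and then restore it.

\subsection{From the weight to the von Neumann algebra}

\begin{prop}\label{Prop=Remove}
If $(\cM,\varphi)$ has the Haagerup property, then $\id\in\overline{\cK}$.
\end{prop}
\begin{proof}
Let $\Phi_k$ be as in Definition \ref{Dfn=HP}, and let $\beta$ and $e_n$ be as in Lemma \ref{Lem=Weights}\eqref{Item=Exist}. For $x\in\cM$ we have $e_nxe_n\in\nphi$ and
\[
\|\Phi_k(e_nxe_n)-x\|_\beta\leq\|\Phi_k(e_nxe_n)-e_nxe_n\|_\varphi+\|e_nxe_n-x\|_\beta.
\]
Choosing first $n$ and then $k$, we can make this arbitrarily small on any finite subset of $\cM$. So there is a net of maps $\Theta_i$, each of the form $\Phi_k(e_n\dt e_n)$, such that $\|\Theta_i(x)-x\|_\beta\to0$ for all $x\in\cM$. By Lemma \ref{Lem=Ideal}, $\Theta_i$ is $(\mu_i,\beta)$-compact, where $\mu_i=\varphi(e_n\dt e_n)\in\cM_*^+$. Put
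\[
c_i=\Theta_i(1),\qquad b_i=2(1+c_i)^{-1},\qquad\Psi_i=b_i\Theta_i(\dt)b_i.
\]
Then $\Psi_i(1)=4c_i(1+c_i)^{-2}\leq1$. Moreover $\Psi_i$ is $(\mu_i,\beta_i)$-compact for the faithful functional $\beta_i=\beta(b_i^{-1}\dt b_i^{-1})$, again by Lemma \ref{Lem=Ideal}. Hence $\Psi_i\in\cK$.

We have $\|b_i\|\leq2$ and $b_i-1=\frac12b_i(1-c_i)$. Thus $\|b_i-1\|_\beta\leq\|1-c_i\|_\beta\to0$, and $b_i\to1$ $\sigma$-strongly by Lemma \ref{Lem=Weights}\eqref{Item=Null}. The same formula for $b_i-1$ gives
\begin{equation}\label{Eqn=Identity}
\Psi_i(x)-x=\tfrac12\Psi_i(x)(1-c_i)+b_i(\Theta_i(x)-x)+(b_i-1)x,\qquad x\in\cM.
\end{equation}
Since $\|\Psi_i(x)\|\leq\|x\|$, all three terms tend to $0$ in $\|\cdot\|_\beta$. By Lemma \ref{Lem=Weights}\eqref{Item=Null} we conclude that $\Psi_i\to\id$.
\end{proof}

\subsection{From the von Neumann algebra to the weight}

\begin{prop}\label{Prop=Restore}
If $\id\in\overline{\cK}$, then $(\cM,\varphi)$ has the Haagerup property with contractive maps.
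\end{prop}
\begin{proof}
Fix a convex open neighbourhood $\cU$ of $\id$ and $\eps>0$.

\vspace{0.3cm}

\noindent{\bf Step 1: Approximate domination.} We claim that there is $\Psi\in\cK_\varphi\cap\cU$ such that
\begin{equation}\label{Eqn=Approx}
\varphi(\Psi(x))<\varphi(x)+\eps
\end{equation}
for all $x\in P$.

First consider a single $x\in P$ with $\varphi(x)<\infty$. By Lemma \ref{Lem=Weights}\eqref{Item=Exist} and scaling, there is an injective $w\in\cM^+$ with $\varphi(w)<\eps$. By the same statement, $x+w$ has a spectral projection $e$ such that $\varphi(e)<\infty$ and the map $e\dt e$ lies in $\cU$. Put $\omega=\varphi(e\dt e)\in\cM_*^+$. Since
\[
exe\leq e(x+w)e\leq x+w,
\]
we have $\omega(x)<\varphi(x)+\eps$. By Lemma \ref{Lem=Output} we can choose $\Theta\in\cK_\omega$ so close to $\id$ that $\Psi=e\Theta(\dt)e$ lies in $\cU$ and $\omega(\Theta(x))<\varphi(x)+\eps$. Then $\varphi\circ\Psi=\omega\circ\Theta$ is finite, $\Psi\in\cK_\varphi$ by Lemma \ref{Lem=Ideal}, and \eqref{Eqn=Approx} holds at $x$. In particular $\cK_\varphi\cap\cU$ is non-empty. If $\varphi(x)=\infty$, then any of its elements satisfies \eqref{Eqn=Approx} at $x$.

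Now consider the functions $\varphi+\eps-\varphi\circ\Psi$ on $P$, where $\Psi\in\cK_\varphi\cap\cU$. They form a convex set, and they are convex and lower semi-continuous because $\varphi\circ\Psi\in\cM_*^+$. We have just seen that there is no point at which all of them are $\leq0$. By Lemma \ref{Lem=Minimax} one of them is strictly positive, which is the claim.

\vspace{0.3cm}

\noindent{\bf Step 2: Exact domination and compactness.} The map $\Psi$ from Step 1 is $(\mu,\varphi)$-compact for some $\mu\in\cM_*^+$, which we rescale so that $\mu(1)\leq\eps$. Then $\rho=\varphi\circ\Psi+\mu$ is at most $\varphi+2\eps$ on $P$. Lemma \ref{Lem=Domination} gives $h\in P$ with
\begin{equation}\label{Eqn=Exact}
\varphi(\Psi(h\dt h))\leq\varphi,\qquad\mu(h\dt h)\leq\varphi,\qquad\varphi(\Psi(1-h))\leq2\eps.
\end{equation}
Put $\Phi=\Psi(h\dt h)$, a normal, completely positive contraction. The first inequality says that $\varphi\circ\Phi\leq\varphi$. By the second and Lemma \ref{Lem=Ideal}, $\Phi$ is $(\varphi,\varphi)$-compact.

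\vspace{0.3cm}

\noindent{\bf Step 3: Convergence.} Index the objects just constructed by $i=(\cU,\eps)$, with $\cU$ shrinking and $\eps$ decreasing to $0$. Then $\Psi_i\to\id$. By the third inequality in \eqref{Eqn=Exact} and Lemma \ref{Lem=Weights}\eqref{Item=Null}, $\Psi_i(1-h_i)\to0$ $\sigma$-weakly. Let $x\in\cM$ and let $\omega$ be a normal state. Write $x-h_ixh_i=(1-h_i)x+h_ix(1-h_i)$. The Cauchy--Schwarz inequality for $\omega\circ\Psi_i$, together with $(1-h_i)^2\leq1-h_i$, yields
\[
|\omega(\Psi_i(x)-\Phi_i(x))|\leq2\|x\|\,\omega(\Psi_i(1-h_i))^{1/2}\to0.
\]
So $\Phi_i\to\id$. For $x\in\nphi$ the Kadison--Schwarz inequality gives $\|\Phi_i(x)\|_\varphi\leq\|x\|_\varphi$, and hence $\|\Phi_i(x)-x\|_\varphi\to0$ by Lemma \ref{Lem=Weights}\eqref{Item=Norm}. The operators induced by the $\Phi_i$ on $L^2(\cM,\varphi)$ are therefore compact contractions tending strongly to $1$. By Lemma \ref{Lem=Weights}\eqref{Item=Sep} the strong topology on contractions is metrizable, so a sequence of them also tends strongly to $1$.
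\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorems \ref{Thm=Char} and \ref{Thm=Main}]
In Theorem \ref{Thm=Char}, the implication \eqref{Item=HP}$\Rightarrow$\eqref{Item=Free} is Proposition \ref{Prop=Remove}, \eqref{Item=Free}$\Rightarrow$\eqref{Item=Contr} is Proposition \ref{Prop=Restore}, and \eqref{Item=Contr}$\Rightarrow$\eqref{Item=HP} is trivial. Since \eqref{Item=Free} does not involve $\varphi$, Theorem \ref{Thm=Main} follows.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{Prop=Remove} does not use the inequality $\varphi\circ\Phi_k\leq\varphi$. It can therefore be omitted from Definition \ref{Dfn=HP}, as long as the maps $\Phi_k$ are $(\varphi,\varphi)$-compact. This was shown in \cite{BF} for tracial states and, by means of crossed products, in \cite{CKSVW} for arbitrary faithful normal states.
\end{rmk}

\section{Application to crossed products}\label{Sect=Crossed}

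We may now speak of the Haagerup property of $\cM$ itself. We deduce Theorem \ref{Thm=Crossed} from the following principle, using factorizations of the kind employed by Haagerup and Kraus \cite{HaaKrau}; compare also \cite{CasSka} and \cite{OkaTom}. As no weight has to be preserved, dual weights do not appear.

\begin{lem}\label{Lem=Factor}
Let $A_i:\cM\to\cN_i$ and $B_i:\cN_i\to\cM$ be nets of normal, completely positive contractions with $B_i\circ A_i\to\id$. If every $\cN_i$ has the Haagerup property, then $\cM$ has it too.
\end{lem}
\begin{proof}
Fix a faithful $\beta\in\cM_*^+$. By Theorem \ref{Thm=Char} and Lemma \ref{Lem=Output}, the identity of $\cN_i$ is a limit of maps $\Phi\in\cK_{\beta\circ B_i}$. If $\Phi$ is $(\mu,\beta\circ B_i)$-compact, then $B_i\circ\Phi\circ A_i$ is $(\mu\circ A_i,\beta)$-compact by Lemma \ref{Lem=Ideal}. Hence $B_i\circ A_i\in\overline{\cK_\beta}$ for every $i$. So $\id\in\overline{\cK_\beta}$, and Theorem \ref{Thm=Char} applies.
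\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Crossed}]
Represent $\cM$ on a separable Hilbert space $\cH$, and let $t\mapsto\lambda_t$ be the left regular representation on $L^2G$. The algebra $\cN=\cM\rtimes_\alpha G$ is the subalgebra of $\cQ=\cM\wot\cB(L^2G)$ generated by the unitaries $\lambda(t)=1\otimes\lambda_t$ and the operators $\pi(x)$, $x\in\cM$, where $(\pi(x)\xi)(s)=\alpha_s^{-1}(x)\xi(s)$ for $\xi\in L^2(G,\cH)$. Write $\omega_f$ for the vector state of a unit vector $f\in L^2G$.

\vspace{0.3cm}

\noindent{\bf From $\cN$ to $\cM$.} As the support of $f$ shrinks to the unit of $G$, we have
\[
(\id\otimes\omega_f)(\pi(x))=\int_G|f(s)|^2\alpha_s^{-1}(x)\,ds\to x,\qquad x\in\cM.
\]
Apply Lemma \ref{Lem=Factor} to $\pi:\cM\to\cN$ and $(\id\otimes\omega_f)|_{\cN}$.

\vspace{0.3cm}

\noindent{\bf From $\cM$ to $\cN$.} Suppose that $\cM$ has the Haagerup property. If $\Phi$ is $(\mu,\beta)$-compact, then $\Phi\otimes\id_{M_n}$ is $(\mu\otimes\mathrm{Tr},\beta\otimes\mathrm{Tr})$-compact, as one sees entry by entry. So $\cM\otimes M_n$ has the Haagerup property by Theorem \ref{Thm=Char}. Compressing by $1\otimes p$, with $p$ a finite rank projection, and applying Lemma \ref{Lem=Factor}, we see that $\cQ$ has it as well.

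Let $W\in\cN\wot L^\infty G$ be the unitary given by $s\mapsto\lambda(s)$, and define a normal $*$-homomorphism
\[
\delta:\cQ\to\cN\wot\cB(L^2G),\qquad\delta(y)=W(\pi\otimes\id)(y)W^*.
\]
From $\lambda(s)\pi(\alpha_s^{-1}(x))\lambda(s)^*=\pi(x)$ and $\lambda(s)\lambda(t^{-1}s)^*=\lambda(t)$ we get $\delta(\pi(x))=\pi(x)\otimes1$ and $\delta(\lambda(t))=\lambda(t)\otimes\lambda_t$. If $G$ is amenable, Reiter's condition (see \cite{Pat}) provides a sequence of unit vectors $f_n\in L^2G$ with $\|\lambda_sf_n-f_n\|\to0$ for every $s\in G$. Put $B_n=(\id\otimes\omega_{f_n})\circ\delta:\cQ\to\cN$, and define isometries
\[
V_n:L^2(G,\cH)\to L^2(G,\cH)\otimes L^2G,\qquad(V_n\xi)(s)=\xi(s)\otimes\lambda_s^{-1}f_n.
\]
Then $B_n(y)=V_n^*(y\otimes1)V_n$ for $y\in\cN$, because both sides are normal and multiply $\pi(x)\lambda(t)$ by $\langle\lambda_tf_n,f_n\rangle$. By dominated convergence $\|V_n\xi-\xi\otimes f_n\|\to0$ for every $\xi$. Hence $B_n(y)\to y$ $\sigma$-weakly for $y\in\cN$. Apply Lemma \ref{Lem=Factor} to the inclusion $\cN\subseteq\cQ$ and the maps $B_n$.
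\end{proof}

\end{document}
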